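\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[top=2.5cm, bottom=2.5cm, left=3.1cm, right=3.1cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}

\title{On the integer characterising slopes of hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Baker and Motegi used twisting to construct hyperbolic knots with infinitely many non-characterising integer slopes. We prove a converse under a volume bound. Suppose that a hyperbolic knot $K$ shares one integer surgery with another knot, and that the slope is large in terms of $K$ and the volume of the other knot. Then all but finitely many integers are non-characterising for $K$, and this is witnessed by a single family of knots obtained by twisting along a link. It follows that for every hyperbolic knot, the least volume of another knot with the same $n$-surgery converges, possibly to infinity, as $|n|\to\infty$. The proof follows a large Dehn twist back and forth through the torus decompositions of two Dehn fillings of a geometric limit.
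\end{abstract}
\maketitle

\section{Introduction}
Let $S^3_K(r)$ be the result of $r$-surgery on a knot $K\subseteq S^3$. The slope $r\in\Q$ is {\em characterising} for $K$ if there is no knot $K'\neq K$ with $S^3_{K'}(r)\cong S^3_K(r)$.\footnote{All manifolds are oriented, and $\cong$ means homeomorphic by a map preserving orientation.} Ni and Zhang asked whether a hyperbolic knot can have infinitely many non-characterising slopes \cite{NZ}. Away from the integers a good deal is known. Lackenby proved that for a given hyperbolic knot every slope $p/q$ with $|q|$ large enough is characterising \cite{Lackenby}, and McCoy proved that only finitely many slopes with $|q|\geq3$ fail to be \cite{McCoy19}. Further results on non-integer slopes, which also cover satellite knots, are due to Sorya \cite{Sorya} and McCoy \cite{McCoy23}.

Integer slopes behave differently. Baker and Motegi answered the question of Ni and Zhang by finding hyperbolic knots for which all but finitely many integers are non-characterising \cite{BM}. In their construction the other knots are obtained from one knot by twisting along an unknot, and so have bounded volume. More examples were given by Abe and Tagami \cite{AT}. At the opposite extreme, all large positive integers are characterising for a hyperbolic knot with a positive $L$-space surgery \cite{McCoy19}. No knot seems to be known whose behaviour lies in between, which suggests the following question.

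\begin{ques}\label{ques:main}
If infinitely many integers are non-characterising for a hyperbolic knot, must all but finitely many be non-characterising? Must this be explained by twisting?
\end{ques}

We show that both answers are yes when the other knots have bounded volume, and that one large slope is then enough. Here $\vol(K')$ is the sum of the volumes of the hyperbolic pieces of the exterior of $K'$.

Twisting is meant in the following sense. Let $C$ be a framed link in the exterior of $K'$, with a sign $\varepsilon_i$ attached to each component. Suppose that for every $m\in\Z$, surgery on $C$ with coefficients $\varepsilon_i/m$ relative to the framing gives $S^3$. This surgery turns $K'$ into a knot $K'_m$, and we call these knots a {\em twisting family} through $K'=K'_0$. Twisting along an unknot is one example, and the annulus twisting of Osoinach \cite{Osoinach} is another.

\begin{thm}\label{thm:main}
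For every hyperbolic knot $K$ and every $V>0$ there is a constant $N$ with the following property. Suppose that $S^3_{K'}(r)\cong S^3_K(p)$, where $p$ is an integer with $|p|>N$, $r\in\Q$, $\vol(K')\leq V$ and $(K',r)\neq(K,p)$. Then $r=p$, the knot $K'$ is hyperbolic, and there is a twisting family through $K'$ such that
\[
S^3_{K'_m}(p+m)\cong S^3_K(p+m)\quad\text{for all } m\in\Z.
\]
Moreover $K'_m=K$ for only finitely many $m$. In particular, all but finitely many integers are non-characterising for $K$.
\end{thm}

Surgery descriptions in which the two slopes may differ were studied by Kegel and Schmalian \cite{KS}. The conclusion $r=p$ says that such descriptions do not occur for large integers and bounded volume.

There is also a statement with no volume bound among its hypotheses. For $n\in\Z$ put
\[
v_K(n)=\inf\{\vol(K') : K'\neq K \text{ and } S^3_{K'}(n)\cong S^3_K(n)\}\in[0,\infty],
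\]
so that $n$ is characterising exactly when $v_K(n)=\infty$.

\begin{thm}\label{thm:limit}
For every hyperbolic knot $K$, the limit of $v_K(n)$ as $|n|\to\infty$ exists in $[0,\infty]$.
\end{thm}

Thus information about any infinite set of integers passes to all large integers of both signs.

\begin{cor}\label{cor:char}
Let $K$ be a hyperbolic knot with infinitely many characterising integer slopes. Then for each $V$ there are only finitely many integers $n$ such that $K$ shares its $n$-surgery with another knot of volume at most $V$.
\end{cor}

This applies to the negative integer surgeries on hyperbolic $L$-space knots, which are the ones left out in \cite{McCoy19}. It also applies to the positive integer surgeries on $5_2$, which are the ones left out by Baldwin and Sivek \cite{BS}.

The method does not require the given manifold to be a knot exterior. Call the set of slopes at distance one from a fixed slope a {\em line}.

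\begin{thm}\label{thm:line}
Let $X$ be a one-cusped hyperbolic 3-manifold which is not the exterior of a knot in $S^3$. If infinitely many Dehn fillings of $X$ along a line are surgeries on knots in $S^3$ of bounded volume, then every filling along that line is a surgery on a knot in $S^3$.
\end{thm}

The proofs begin in the same way as those of \cite{Lackenby} and \cite{McCoy19}, by passing to a geometric limit $M$ of the exteriors of the other knots. In those papers the surgery slopes become long, and this forces $M$ to be the exterior of $K$. For integer surgeries the slopes can stay short. Then $M$ has extra cusps, and filling the original cusp along the meridian and along the surgery slope gives two manifolds $Z_0$ and $Z_1$. The same long fillings of the extra cusps turn $Z_0$ into $S^3$ and $Z_1$ into $S^3_K(p)$.

We use torus decompositions to replace these two facts by a finite system of arithmetic conditions on slopes. Inductions of this kind have been used by Rieck and Yamashita \cite{RY} and by Schmalian \cite{Schmalian}. The new step is a conservation law for the system. Each slope takes part in exactly two conditions, and the amounts of twisting in the slopes form a flow on a graph, with bounded total error. The slope $p$ feeds about $p$ units into this flow, so some path must carry twisting to a place where it is unconstrained. Changing the flow by $m$ along that path changes $p$ by exactly $m$.

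These results fall short of a full answer to Question~\ref{ques:main}. They leave open the case in which $v_K(n)$ tends to infinity while being finite for infinitely many $n$. We also do not show that the link $C$ can be taken to be a single unknot, and the constant $N$ is not effective.

\section{The proof}
All 3-manifolds are compact and connected, and their boundaries are unions of tori. We write $Z(\sigma)$ for the Dehn filling of $Z$ along a collection $\sigma$ of slopes, and $\Delta$ for the distance between two slopes on a torus. Hyperbolic manifolds have finite volume. A sequence of slopes on a torus {\em escapes} if it takes each value only finitely often. Every sequence has a subsequence which is constant or escapes. A sequence of tuples of slopes escapes if each of its entries does.

A positive basis $(e_1,e_2)$ for the first homology of an oriented torus gives {\em coordinates}, in which the slope $ae_1+be_2$ is $a/b\in\Q\cup\{\infty\}$. Any two choices of coordinates differ by an element of $PSL_2(\Z)$. We orient the boundaries of all 3-manifolds by the convention for which the usual surgery coefficients of a knot are coordinates. The Dehn twist $\tau_\nu$ along a slope $\nu$ acts as $x\mapsto x+1$ in any coordinates with $\nu=\infty$.

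Throughout, $X$ is a one-cusped hyperbolic manifold with fixed coordinates on its boundary, and $(p_n)$ is a sequence of distinct integers.

\subsection{Long fillings}
We need two standard results of hyperbolic geometry, due to Thurston and to J{\o}rgensen and Thurston. See \cite[Chapters 5 and 6]{ThurstonNotes}, \cite[Chapter E]{BP} and \cite[Section 2]{Lackenby}.

\begin{thm}\label{thm:filling}
Let $M$ be hyperbolic, and choose some of its boundary tori, at least one. On each chosen torus there is a finite set of slopes such that, whenever $\sigma$ avoids these sets, $M(\sigma)$ is hyperbolic of volume less than $\vol(M)$ and the cores of the filling solid tori are geodesics. If each slope in a sequence of such fillings is constant or escapes, then the cores belonging to the escaping slopes have lengths tending to zero. If all the slopes escape, then the volumes tend to $\vol(M)$ and the lengths of the primitive closed geodesics other than the cores are bounded away from zero.
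\end{thm}

\begin{thm}\label{thm:JT}
A sequence of one-cusped hyperbolic manifolds of bounded volume has a subsequence of the form $M(\sigma^n)$, where $M$ is hyperbolic with boundary tori $T_0,\dots,T_k$ for some $k\geq0$, and $\sigma^n$ is an escaping sequence of slopes on $T_1,\dots,T_k$.
\end{thm}

Theorem~\ref{thm:filling} shows that $X(p_n)$ is hyperbolic for large $n$, and that no manifold occurs infinitely often among the $X(p_n)$. The next lemma is the argument used in \cite[Theorem 3.1]{Lackenby}.

\begin{lem}\label{lem:rigid}
Suppose that $Z$ is hyperbolic, $\sigma^n$ escapes and $Z(\sigma^n)\cong X(p_n)$. Then $Z$ has one boundary torus, and there is an orientation-preserving homeomorphism $Z\to X$ which takes $\sigma^n$ to $p_n$ for infinitely many $n$.
\end{lem}
\begin{proof}
For small $\delta$ and large $n$, the primitive geodesics shorter than $\delta$ in $Z(\sigma^n)$ and in $X(p_n)$ are exactly the cores. By Mostow rigidity there is an orientation-preserving isometry between these manifolds. So $Z(\sigma^n)$ has only one core, and removing the cores gives a homeomorphism $Z\to X$ taking $\sigma^n$ to $p_n$. Mostow rigidity also shows that homeomorphisms $Z\to X$ induce only finitely many maps on slopes.
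\end{proof}

We now describe what happens when $Z$ is arbitrary. A {\em system} for $Z$ consists of a finite set of oriented tori, which includes the boundary tori of $Z$, and a finite list of {\em conditions}. Some of the tori that are not boundary tori are {\em frozen}, meaning that they come with a prescribed slope. A condition involves one, two or three distinct tori $U_i$. It specifies coordinates on each of them, and places one of the following requirements on slopes $r_i$ on the $U_i$.
\begin{enumerate}
\item[(S)] The {\em inputs} are $U_1,U_2$, the {\em output} is $U_3$, and we require $r_1\in\Z$ and $r_3=r_1+r_2$. Here $r_1+\infty=\infty$.
\item[(H)] The inputs are $U_1,U_2$, and we require $\Delta(r_1,-r_2)=1$.
\item[(D)] The input is $U_1$, and we require $r_1\in\Z$.
\item[(X)] The input is $U_1$, and we require $r_1\in\Z$.
\end{enumerate}
The last two types have the same form, but (X) will record the filling slope of $X$. Each unfrozen torus must be an input of exactly one condition. The boundary tori of $Z$ are not outputs, and every other unfrozen torus must be the output of exactly one condition. A prescribed slope is never $\infty$ in the coordinates of a condition. A {\em solution} is a choice of slope on every torus which takes the prescribed values and meets all the requirements. If $r$ is a solution, then $Z(r)$ is the filling along its slopes on $\partial Z$.

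\begin{lem}\label{lem:system}
Let $\sigma^n$ be an escaping sequence of slopes on all the boundary tori of $Z$. Suppose that either
\begin{enumerate}[(a)]
\item $Z(\sigma^n)\cong S^3$ for all $n$, or
\item $Z(\sigma^n)\cong X(p_n)$ for all $n$.
\end{enumerate}
After passing to a subsequence, there is a system for $Z$ with solutions $r^n$ which extend $\sigma^n$ and escape on every unfrozen torus, such that the following holds.

In case (a) there is no condition of type (X), and $Z(r)\cong S^3$ for every solution $r$. In case (b) there is exactly one condition of type (X). Writing $p(r)$ for the integer which a solution $r$ assigns to its input, we have $p(r^n)=p_n$, and $Z(r)\cong X(p(r))$ for every solution $r$.
\end{lem}
\begin{proof}
We pass to subsequences freely, and assume that every $X(p_n)$ is hyperbolic. Thus $Z(\sigma^n)$ is irreducible and contains no incompressible torus. We use induction on the number $k$ of boundary tori. If $k=0$, then we are in case (a) and the empty system will do.

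Consider a prime decomposition of $Z$. After filling, every summand becomes $S^3$, except that in case (b) one of them becomes $X(p_n)$. We may assume that this is the same summand for all $n$, and it cannot be closed. So every summand has non-empty boundary. If there are several, then induction applies to each and we take the union of the resulting systems. We may therefore assume that $Z$ is irreducible.

If $Z$ is a solid torus or $T^2\times I$, then its fillings have cyclic fundamental group and we are in case (a). For a solid torus, take one condition (D), with $\infty$ the slope bounding a disc. For $T^2\times I$, take one condition (H). This is possible because the product structure identifies the two boundary tori by an orientation-reversing map, which is $x\mapsto-x$ in suitable coordinates. In both cases the condition says precisely that the filling is $S^3$. Put $e(Z)=-1$ for these two manifolds.

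Any other irreducible $Z$ can be cut along incompressible tori into hyperbolic and Seifert fibred pieces, none of which is a solid torus or $T^2\times I$ \cite{Thurston82}. Choose such a decomposition, and fibrations of its Seifert pieces, so that the total number $e(Z)$ of exceptional fibres is least. For fixed $k$ we use a second induction on $e(Z)$. We may assume that the hyperbolic pieces stay hyperbolic when they are filled, and that no filling slope is a fibre slope, so that the fibrations extend over the filling solid tori.

If $Z$ is a single hyperbolic piece, then we are in case (b). Lemma~\ref{lem:rigid} identifies $Z$ with $X$, and we take one condition (X).

Otherwise we select a Seifert piece $W$ as follows. Call an exceptional fibre of $W$, or a torus of $\partial W\cap\partial Z$, a {\em site}.
\begin{itemize}
\item If $Z$ is a single Seifert piece, let $W=Z$. Its fillings are Seifert fibred, so they are $S^3$. A Seifert fibration of $S^3$ has base $S^2$ and at most two exceptional fibres. Since $W$ is neither a solid torus nor $T^2\times I$, it has at least three sites.
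\item If there is a decomposing torus, then it compresses in $Z(\sigma^n)$. So some piece $W$, which we may take to be independent of $n$, has compressible boundary after filling. This piece is Seifert fibred and becomes a solid torus. A Seifert fibration of a solid torus has base a disc and at most one exceptional fibre. Since $W$ is neither a solid torus nor $T^2\times I$, it has at least two sites.
\end{itemize}
In both cases the base of $W$ is planar, and some site does not give an exceptional fibre after filling. We may assume that this site is independent of $n$. It is a boundary torus $U_1$ of $Z$ on which $\sigma^n$ has distance one from the fibre. Choose a second site. If it is a boundary torus, call it $U_2$. If it is an exceptional fibre, let $U_2$ be the boundary of a fibred neighbourhood, and freeze $U_2$ with the meridian of that neighbourhood as its prescribed slope.

There is a vertical torus $U_3$ in the interior of $W$ such that $U_1$, $U_2$ and $U_3$ bound a copy of $P\times S^1$, where $P$ is a pair of pants. Let $Z'$ be the part of $Z$ on the other side of $U_3$. Orient $U_1$ and $U_2$ as boundary components of $P\times S^1$, and $U_3$ as a boundary component of $Z'$. Let $s_i\subseteq U_i$ be the oriented boundary curves of $P$, and orient the fibre $f$ so that $(f,s_1)$, $(f,s_2)$ and $(f,-s_3)$ are positive bases. We use these bases as coordinates. Filling $U_1$ along an integer $r_1$ turns $P\times S^1$ into $T^2\times I$. In its homology we have $s_1+s_2+s_3=0$ and $s_1=-r_1f$, and so
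\[
af+bs_2=(a+br_1)f-bs_3.
\]
Hence filling $U_2$ along any slope $r_2$ as well gives a solid torus with meridian $r_3=r_1+r_2$. This is a condition (S). When it holds, a filling of $Z$ is the same as the corresponding filling of $Z'$.

Let $r_3^n$ be the slope on $U_3$ determined by $\sigma^n$. We may assume that it is constant or escapes. If it is constant, freeze $U_3$ with this slope and apply induction to the filling of $Z'$ along it, which has fewer than $k$ boundary tori.

If $r_3^n$ escapes, apply induction to $Z'$. When the second site is a boundary torus, $Z'$ has $k-1$ boundary tori. When it is an exceptional fibre, $Z'$ has $k$ boundary tori, but it is irreducible and $e(Z')<e(Z)$. Indeed, either $Z'$ is a solid torus or $T^2\times I$, or it inherits a decomposition with fewer exceptional fibres, once $W\cap Z'$ is discarded if it is a collar.

In either case, adding the condition (S) and its tori to the system given by induction completes the proof.
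\end{proof}

\subsection{Twisting numbers}
Let $\nu,x,y$ be slopes on an oriented torus with $x,y\neq\nu$. Define $t_\nu(x,y)=y-x$, computed in any coordinates with $\nu=\infty$. This number is preserved by orientation-preserving homeomorphisms and changes sign under orientation-reversing ones. It satisfies
\begin{equation}\label{eq:twist}
t_\nu(x,y)+t_\nu(y,z)=t_\nu(x,z)\quad\text{and}\quad |t_\nu(x,y)|=\frac{\Delta(x,y)}{\Delta(\nu,x)\,\Delta(\nu,y)}.
\end{equation}
Now fix coordinates and a slope $r\neq\infty$. The {\em weight} of a slope $\nu\neq r$ is
\[
w(\nu)=\begin{cases} t_\nu(\infty,r) & \text{if } \nu\neq\infty,\\ t_\infty(0,r)=r & \text{if } \nu=\infty.\end{cases}
\]
We say that $\nu$ is {\em heavy} for $r$ if $|w(\nu)|\geq4$. By \eqref{eq:twist} we have $|w(\nu)|\leq\Delta(\infty,r)$ for $\nu\neq\infty$. In particular, if $r$ is an integer then no slope other than $\infty$ is heavy.

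Heavy slopes correspond to large entries in the continued fraction of $r$; compare the pivots of \cite{Minsky}. The following lemma is a form of the classical growth estimate for convergents.

\begin{lem}\label{lem:order}
There are finitely many heavy slopes for $r$. They can be listed as $\nu_1,\dots,\nu_l$, with $\infty$ first if it is heavy, so that
\[
\Delta(\nu_{i+1},r)\leq\tfrac12\Delta(\nu_i,r)\quad\text{and}\quad\Delta(\nu_{i+1},\infty)\geq2\Delta(\nu_i,\infty).
\]
Consequently $\sum_i1/\Delta(\nu_i,r)\leq2$ and $\sum_{\nu_i\neq\infty}1/\Delta(\nu_i,\infty)\leq2$.
\end{lem}
\begin{proof}
Put $d=\Delta(\infty,r)$. If $\nu\neq\infty$ is heavy, then \eqref{eq:twist} gives $d\geq4ac$, where $a=\Delta(\nu,\infty)$ and $c=\Delta(\nu,r)$. Thus $c\leq d/4$, which is the required comparison between $\infty$ and $\nu$.

Let $\nu'\neq\infty$ be a second heavy slope, with corresponding numbers $a'$ and $c'$. The Pl\"ucker relation among four vectors in the plane gives
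\[
d\leq d\,\Delta(\nu,\nu')\leq ac'+a'c.
\]
After exchanging $\nu$ and $\nu'$ if necessary, $a'c\geq d/2$. Then $a'c\geq2ac$ and $a'c\geq2a'c'$, so $a'\geq2a$ and $c'\leq c/2$. The heavy slopes therefore have distinct distances from $r$, all at most $d$, and we list them in decreasing order of this distance.
\end{proof}

The order in Lemma~\ref{lem:order} has two descriptions: by decreasing distance from $r$, and by increasing distance from $\infty$. The first does not refer to the coordinates, and the second does not refer to $r$. Both are used in the next lemma, which is the main step.

\begin{lem}\label{lem:flow}
Let $Z_0$ and $Z_1$ have the same oriented boundary tori $T_1,\dots,T_k$. Suppose that $\sigma^n$ escapes, and that $Z_0(\sigma^n)\cong S^3$ and $Z_1(\sigma^n)\cong X(p_n)$ for all $n$. Then for infinitely many $n$ there is a family of slopes $\sigma(m)$ with
\[
Z_0(\sigma(m))\cong S^3\quad\text{and}\quad Z_1(\sigma(m))\cong X(p_n+m)\quad\text{for all } m\in\Z,
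\]
whose entry on each $T_j$ has the form
\begin{equation}\label{eq:family}
\sigma_j(m)=\tau_{\nu_1}^{\pm m}\cdots\tau_{\nu_l}^{\pm m}(\sigma_j^n).
\end{equation}
Here the number $l\geq0$, the slopes $\nu_i$ and the signs depend on $j$ and $n$, but not on $m$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:system} to $Z_0$ and then to $Z_1$, and join the two systems along $T_1,\dots,T_k$. Every unfrozen torus now occurs in exactly two conditions, and so has two sets of coordinates. Give each occurrence of a torus in a condition a sign $\epsilon$. In the system for $Z_0$, inputs have sign $+1$ and outputs have sign $-1$. In the system for $Z_1$ the signs are reversed. The two occurrences of an unfrozen torus then have opposite signs.

Take $n$ so large that no slope of the solution $r=r^n$ is $\infty$ in the coordinates of any condition. Write $r_U$ for its slope on the torus $U$.

\medskip
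\noindent{\em Step 1: the graph.}
A {\em half-edge} consists of an occurrence of a torus $U$ in a condition, together with a slope $\nu\neq r_U$ on $U$. It has the sign $\epsilon$ of that occurrence. It also has a weight $w$, namely the weight of $\nu$ for $r_U$ in the coordinates of the condition. We group half-edges into {\em vertices} as follows.
\begin{itemize}
\item A condition (S) has one vertex consisting of the three half-edges $(U_i,\infty)$. It also has, for each $\nu\notin\{\infty,r_2\}$, a vertex consisting of $(U_2,\nu)$ and $(U_3,\nu+r_1)$.
\item A condition (H) has, for each $\nu\in\Q\cup\{\infty\}$, a vertex consisting of $(U_1,\nu)$ and $(U_2,-\nu)$. If $\nu=r_1$ or $\nu=-r_2$, then only one of these half-edges exists, and we call the vertex {\em terminal}.
\item A condition (D) has one vertex, consisting of $(U_1,\infty)$. It is also called terminal.
\item The condition (X) has one vertex $v_0$, consisting of $(U_1,\infty)$.
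\end{itemize}
The half-edges that belong to no vertex have $\nu\neq\infty$ and $r_U\in\Z$, so none of them is heavy.

An {\em edge} is a pair $(U,\nu)$ such that $U$ is unfrozen and $\nu$ is heavy for $r_U$ in both sets of coordinates on $U$. It joins the vertices containing its two half-edges. There are finitely many edges by Lemma~\ref{lem:order}. Let $\Gamma$ be the component of the resulting graph which contains $v_0$.

\medskip
\noindent{\em Step 2: if $n$ is large, then $\Gamma$ contains a terminal vertex.}
Suppose that it does not. We will bound $|p_n|$ by a constant depending only on the system.

For a vertex $v$, let $B(v)$ be the sum of $\epsilon w$ over its half-edges. Then $|B(v_0)|=|p_n|$. At every vertex of a condition (S) we have $B(v)=0$. For the vertex with three half-edges this is the equation $r_3=r_1+r_2$. For the others it holds because translation by $r_1$ fixes $\infty$, takes $r_2$ to $r_3$ and preserves twisting numbers. At a non-terminal vertex of a condition (H), the two half-edges have the same sign. Since negation fixes $0$ and $\infty$ and reverses orientation, the sum of their weights is $t_\nu(-r_2,r_1)$. So \eqref{eq:twist} gives
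\[
|B(v)|=\frac{1}{\Delta(\nu,r_1)\,\Delta(-\nu,r_2)}.
\]
If such a vertex lies in $\Gamma$, then one of its half-edges is heavy. By Lemma~\ref{lem:order}, the sum of $|B(v)|$ over the vertices of $\Gamma$ belonging to one condition (H) is therefore at most $4$. Writing $h$ for the number of conditions (H), we obtain
\begin{equation}\label{eq:lower}
\Big|\sum_{v\in\Gamma}B(v)\Big|\geq|p_n|-4h.
\end{equation}

Now we compute the same sum by half-edges. Choose a constant $c$ which bounds, on each unfrozen torus, the distances between the slopes called $0$ and $\infty$ in its two sets of coordinates. Let $c$ also bound the absolute values of all weights on frozen tori. This constant does not depend on $n$.

Let $U$ be unfrozen and let $\nu\neq r_U$. The two weights of $\nu$ have the form $w=t_\nu(b,r_U)$ and $w'=t_\nu(b',r_U)$. Here $b$ is $\infty$ in the first coordinates, unless $\nu$ is that slope, in which case $b=0$. The slope $b'$ is defined in the same way from the second coordinates. By \eqref{eq:twist},
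\begin{equation}\label{eq:error}
|w-w'|=|t_\nu(b,b')|\leq\frac{c}{\Delta(\nu,b)}\leq c.
\end{equation}
The two half-edges of an edge have opposite signs, so together they contribute $\pm(w-w')$ to the sum. By \eqref{eq:error} and Lemma~\ref{lem:order}, all the edges on $U$ contribute at most $3c$ in absolute value.

It remains to consider half-edges which lie at vertices of $\Gamma$ but belong to no edge. Such a half-edge is either on a frozen torus, or has a slope which fails to be heavy in one of the two sets of coordinates. By \eqref{eq:error} its weight has absolute value at most $4+c$. Let $s$ be the number of conditions (S). There are $s$ vertices with three half-edges, and all other vertices have at most two. As $\Gamma$ is finite and connected, it has at most $s+2$ vertices of degree at most one. A half-edge belonging to no edge lies at one of these, or at one of the $s$ vertices with three half-edges. Hence there are at most $3(2s+2)$ such half-edges. If $u$ is the number of unfrozen tori, we conclude that
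\[
\Big|\sum_{v\in\Gamma}B(v)\Big|\leq3cu+(6s+6)(4+c).
\]
This contradicts \eqref{eq:lower} when $n$ is large.

\medskip
\noindent{\em Step 3: twisting along a path.}
Fix a large $n$, and choose an embedded path in $\Gamma$ from $v_0$ to a terminal vertex. Assign numbers $\phi=\pm1$ to its edges in turn, starting with $+1$, so that the sum of $\epsilon\phi$ over the two half-edges of the path at each interior vertex is zero. Put $\phi(U,\nu)=0$ for all other pairs $(U,\nu)$.

For a torus $U$, let $\nu_1,\dots,\nu_l$ be the slopes with $\phi(U,\nu_i)\neq0$, in order of decreasing distance from $r_U$. Define
\[
r_U(m)=\tau_{\nu_1}^{m\phi(U,\nu_1)}\cdots\tau_{\nu_l}^{m\phi(U,\nu_l)}(r_U).
\]
This definition uses no coordinates, and it leaves the slopes on frozen tori unchanged. The $\nu_i$ are heavy in both sets of coordinates on $U$, so Lemma~\ref{lem:order} applies to them in either. We check that $r(m)$ is a solution for every $m\in\Z$.

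For a condition (D) or (X), the only slope on $U_1$ at which $\phi$ can be non-zero is $\infty$. So $r_1(m)=r_1+m\phi(U_1,\infty)$ is an integer. For the condition (X) this integer is $p_n+m$.

For a condition (S), put $\phi_i=\phi(U_i,\infty)$. The choice of $\phi$ gives $\phi_3=\phi_1+\phi_2$, and $\phi(U_3,\nu+r_1)=\phi(U_2,\nu)$ for $\nu\neq\infty$. As before, $r_1(m)=r_1+m\phi_1$ is an integer. Let $G$ be the ordered product of the twists on $U_2$ along slopes other than $\infty$. The translation $g(x)=x+r_1$ preserves distances and takes $r_2$ to $r_3$, so the corresponding product on $U_3$ is $gGg^{-1}$. Since $\infty$ comes first whenever it occurs,
\[
r_2(m)=G(r_2)+m\phi_2\quad\text{and}\quad r_3(m)=gGg^{-1}(r_3)+m\phi_3=G(r_2)+r_1+m\phi_3.
\]
Thus $r_3(m)=r_1(m)+r_2(m)$.

For a condition (H), we have $\phi(U_2,-\nu)=-\phi(U_1,\nu)$ at every non-terminal vertex. Negation conjugates $\tau_{-\nu}$ to $\tau_\nu^{-1}$. So the non-terminal vertices contribute the same twists to $r_1(m)$ as to $-r_2(m)$. These twists occur in the same order in both, namely in order of increasing distance from $\infty$. Let $G$ be their product. If the path does not end at this condition, then $r_1(m)=G(r_1)$ and $-r_2(m)=G(-r_2)$, and these slopes are at distance one.

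If the path does end here, we may assume by symmetry that it ends at the vertex $\nu=r_1$. Then $-r_2(m)$ involves one further twist, along $r_1$. This twist comes last in the order, because $\Delta(r_1,-r_2)=1$. It fixes $r_1$, and so
\[
r_1(m)=G\tau_{r_1}^{\pm m}(r_1)\quad\text{and}\quad -r_2(m)=G\tau_{r_1}^{\pm m}(-r_2).
\]
Again the distance is one.

Hence $r(m)$ is a solution with $p(r(m))=p_n+m$. By Lemma~\ref{lem:system}, its slopes $\sigma(m)$ on $T_1,\dots,T_k$ have the required properties.
\end{proof}

\subsection{Twisting families of knots}
We now apply Lemma~\ref{lem:flow} to a geometric limit of knot exteriors.

\begin{prop}\label{prop:family}
Let $J_n$ be hyperbolic knots of bounded volume with $S^3_{J_n}(s_n)\cong X(p_n)$. Suppose that for no $n$ is there an orientation-preserving homeomorphism from the exterior of $J_n$ to $X$ which takes $s_n$ to $p_n$. After passing to a subsequence, $\vol(J_n)$ converges to some $v$, and for each $n$ there are a twisting family $J_{n,m}$ through $J_n$ and slopes $s_n(m)\in\Q$ such that
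\begin{enumerate}[(i)]
\item $S^3_{J_{n,m}}(s_n(m))\cong X(p_n+m)$ for all $m\in\Z$;
\item $s_n(m)-s_n$ is an integer-valued polynomial in $m$ which vanishes at $m=0$;
\item for large $|m|$ the knot $J_{n,m}$ is hyperbolic of volume less than $v$, and the length of the shortest closed geodesic in its complement tends to zero as $|m|\to\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem~\ref{thm:JT}, we may assume that the exterior of $J_n$ is $M(\sigma^n)$, where $M$ is hyperbolic with boundary tori $T_0,\dots,T_k$ and $\sigma^n$ escapes on $T_1,\dots,T_k$. The volumes converge to $v=\vol(M)$.

The meridian of $J_n$ and the slope $s_n$ give slopes $\mu_n$ and $\alpha_n$ on $T_0$. We may assume that each of these sequences is constant or escapes. If $\mu_n$ escaped, then Theorem~\ref{thm:filling} would make $S^3$ hyperbolic. If $\alpha_n$ escaped, then Lemma~\ref{lem:rigid} would give $k=0$ and a homeomorphism of the kind we have excluded. So $\mu_n=\mu$ and $\alpha_n=\alpha$ are constant. Since the manifolds $X(p_n)$ vary, $k\geq1$.

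Apply Lemma~\ref{lem:flow} to $Z_0=M(\mu)$ and $Z_1=M(\alpha)$. Keep only those $n$ for which its conclusion holds and $\sigma^n$ avoids the finite sets in Theorem~\ref{thm:filling}. Fix such an $n$. Since $Z_0(\sigma(m))\cong S^3$, the manifold $M(\sigma(m))$ is the exterior of a knot $J_{n,m}$ with meridian $\mu$. Let $s_n(m)$ be the surgery coefficient of $\alpha$ for this knot. Then (i) holds.

To see that these knots form a twisting family, consider the solid torus attached to $T_j$ in $M(\sigma^n)$. In the notation of \eqref{eq:family}, take $l$ concentric tori inside it, numbered from the boundary inwards. On the $i$th torus draw a curve of slope $\nu_i$, framed by that torus. Surgery on this curve with coefficient $\pm1/m$ amounts to cutting along the torus and regluing by the $m$th power of a left- or right-handed twist along $\nu_i$. With suitable signs, these surgeries replace the solid torus by one with meridian $\sigma_j(m)$. The union of all these curves, over all $j$, is the required link $C$.

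For (ii), note that $M$ is the exterior of a link of $k+1$ components in $S^3$, so $H_1(M)=\Z^{k+1}$. The matrix of $\tau_\nu^{\pm m}$ has entries of degree at most one in $m$. By \eqref{eq:family}, each $\sigma_j(m)$ is therefore represented by a primitive class in $H_1(T_j)$ which depends polynomially on $m$. For $\gamma\in H_1(T_0)$ let
\[
D(\gamma,m)=\det\big(\gamma,\sigma_1(m),\dots,\sigma_k(m)\big),
\]
computed in $H_1(M)$. The polynomial $D(\mu,m)$ takes only the values $\pm1$ on the integers, so it is constant. Extend $\mu$ to a positive basis $(\mu,\beta)$ of $H_1(T_0)$. In the homology of the exterior of $J_{n,m}$ we have $\beta=a(m)\mu$, where $a(m)=D(\beta,m)/D(\mu,m)$ is an integer-valued polynomial. So the longitude is $\beta-a(m)\mu$, and $s_n(m)=s_n+a(m)-a(0)$.

Finally, each slope $\sigma_j(m)$ is a rational function of $m$, or is identically $\infty$. So it is either always equal to $\sigma_j^n$, or escapes as $|m|\to\infty$. At least one of these slopes escapes, because the manifolds $X(p_n+m)$ vary. Theorem~\ref{thm:filling} now gives (iii).
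\end{proof}

Satellite knots are dealt with by the following known lemma. It rests on work of Gabai \cite{Gabai} and Gordon \cite[Lemma 3.3]{Gordon}, and is proved in \cite[Section 2.2]{McCoy19}.

\begin{lem}\label{lem:satellite}
If $K'$ is a satellite knot and $S^3_{K'}(r)$ is hyperbolic, then $K'$ has a hyperbolic companion $J$ such that $S^3_{K'}(r)\cong S^3_J(s)$ for a non-integer slope $s$.
\end{lem}

Here $s=r/\omega^2$, where the winding number $\omega\geq2$ is coprime to the numerator of $r$. The exterior of $J$ is one of the hyperbolic pieces of the exterior of $K'$, so $\vol(J)\leq\vol(K')$. Torus knots and the unknot have no hyperbolic surgeries, so every non-hyperbolic knot with a hyperbolic surgery is covered by the lemma.

\subsection{Proof of Theorems~\ref{thm:main}, \ref{thm:limit} and \ref{thm:line}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the exterior of $K$ with its usual coordinates. If there is no such $N$, then there are distinct integers $p_n$ and pairs $(K_n,r_n)\neq(K,p_n)$, with $\vol(K_n)\leq V$ and $S^3_{K_n}(r_n)\cong X(p_n)$, for each of which the conclusion fails. We may assume that all the $X(p_n)$ are hyperbolic. If $K_n$ is hyperbolic, put $(J_n,s_n)=(K_n,r_n)$. Otherwise let $(J_n,s_n)$ be given by Lemma~\ref{lem:satellite}, so that $s_n\notin\Z$.

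In both cases $(J_n,s_n)\neq(K,p_n)$. By the theorem of Gordon and Luecke \cite{GL}, an orientation-preserving homeomorphism between exteriors of non-trivial knots extends over $S^3$, and so preserves surgery coefficients. Hence Proposition~\ref{prop:family} applies. Fix an $n$ in the resulting subsequence.

Comparing first homology groups in (i) shows that the numerator of $s_n(m)$ is $\pm(p_n+m)$. In particular $s_n(-p_n)=0$, and (ii) then shows that every $s_n(m)$ is an integer. Thus $s_n\in\Z$, so $K_n=J_n$ is hyperbolic and $r_n=s_n$. The polynomial $s_n(m)$ has square $(p_n+m)^2$. So it is identically $p_n+m$ or identically $-(p_n+m)$. In the second case, taking $m=3-p_n$ gives
\[
S^3_{J_{n,m}}(-3)\cong S^3_K(3).
\]
This is impossible, because the linking forms $\langle1/3\rangle$ and $\langle-1/3\rangle$ on $\Z/3$ are not isomorphic. Therefore $s_n(m)=p_n+m$, and in particular $r_n=p_n$. By (iii), we have $J_{n,m}=K$ for only finitely many $m$. So the conclusion of the theorem holds for $(K_n,r_n)$, which is a contradiction.
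\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $L$ be the lower limit of $v_K(n)$ as $|n|\to\infty$. There is nothing to prove if $L=\infty$. Otherwise choose distinct integers $p_n$ and knots $J_n\neq K$ with $S^3_{J_n}(p_n)\cong S^3_K(p_n)$ and $\vol(J_n)\to L$. By Theorem~\ref{thm:main} the $J_n$ are hyperbolic for large $n$. As in the preceding proof, Proposition~\ref{prop:family} applies, now with $v=L$, and $s_n(m)=p_n+m$. Fix one $n$ in the resulting subsequence. By (i) and (iii) we have $v_K(p_n+m)<L$ for all large $|m|$. So the upper limit of $v_K$ is at most $L$.
\end{proof}

If $K$ has infinitely many characterising integer slopes, then the limit in Theorem~\ref{thm:limit} must be $\infty$. This is Corollary~\ref{cor:char}.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Choose coordinates on $\partial X$ in which the line is $\Z$. By Lemma~\ref{lem:satellite}, infinitely many of the fillings $X(p)$ with $p\in\Z$ are surgeries on hyperbolic knots of bounded volume. Since $X$ is not a knot exterior, Proposition~\ref{prop:family} applies. Part (i), for any one $n$, gives a surgery description of every filling along the line.
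\end{proof}

\end{document}
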